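\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\Ob}{\mathcal O}

\title{\bf A short proof of reachability\\ for a wave--Petrovsky system with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Loreti and Sforza on the boundary reachability of a viscoelastic string coupled with a beam. High frequencies are handled by Parseval's identity, and all other terms by analytic continuation and compactness. The proof covers arbitrary coupling constants and a larger class of exponential kernels, and it also yields their Ingham type estimates.
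\end{abstract}

\noindent
{\bf Keywords:} reachability; memory; coupled systems; Riesz sequences; Ingham estimates.

\section{Introduction}

The purpose of this note is to prove by an elementary argument the reachability theorem of Loreti and Sforza \cite{LS} for a wave--Petrovsky system with memory, together with the Ingham type inequalities from which they derived it.

Two lines of work lead to that theorem. The wave--Petrovsky system without memory was studied by Komornik and Loreti \cite{KL1}, through vector versions of the theorems of Ingham \cite{Ing} and Haraux \cite{Ha}. The single string with an exponential relaxation kernel, a standard model in viscoelasticity, was treated in \cite{LS1}, and more general kernels in \cite{LPS}. The paper \cite{LS} combines coupling and memory, and its scheme was later applied to wave--wave systems in \cite{LS2}. See \cite{P2} for a survey.

Let $0<\beta<\eta$ and $A,B\in\R$. The system is
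\begin{equation}\label{eq:system}
\begin{cases}
\displaystyle u_{1tt}-u_{1xx}+\beta\int_0^t e^{-\eta(t-s)}u_{1xx}(s,x)\,ds+Au_2=0,\\[2mm]
u_{2tt}+u_{2xxxx}+Bu_1=0,
\end{cases}
\qquad t\in(0,T),\ x\in(0,\pi),
\end{equation}
with the initial and boundary conditions
\begin{equation}\label{eq:data}
\begin{gathered}
u_1=u_{1t}=u_2=u_{2t}=0\quad\text{at }t=0,\\
u_1(t,0)=u_2(t,0)=u_{2xx}(t,0)=u_2(t,\pi)=0,\\
u_1(t,\pi)=g_1(t),\qquad u_{2xx}(t,\pi)=g_2(t).
\end{gathered}
\end{equation}
The reachability problem asks whether controls $g_1,g_2\in L^2(0,T)$ can bring $(u_1,u_{1t},u_2,u_{2t})(T)$ to any prescribed element of
\[
H=L^2(0,\pi)\times H^{-1}(0,\pi)\times H^1_0(0,\pi)\times H^{-1}(0,\pi).
\]
Theorem 6.1 of \cite{LS} states that this is so if $T>2\pi$ and $\eta>3\beta/2$. We prove it for $T>2\pi$ and all $\eta>\beta$ in Theorem \ref{th:reach}. The inverse and direct inequalities of \cite{LS} are recovered in Corollary \ref{co:LS}.

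There are three difficulties.
\begin{enumerate}
\item \emph{Each Fourier mode has five exponents.} In \cite{LS} they are found by passing to an equation of order five and expanding the roots of a quintic; the coefficients come from a Vandermonde system. We write each mode as a first order system whose diagonal entries are far apart, and Gershgorin's theorem gives all we need (Lemma \ref{le:high}). The high frequencies then form a small perturbation of an ordinary Fourier series.

\item \emph{The low modes and the non-oscillating terms must be added.} In \cite{LS} this takes weighted estimates of double sums, two theorems from \cite{LS1}, and products of Haraux operators. We use instead one observation: these terms add up to a holomorphic function of exponential growth in the imaginary direction, and such a function can cancel only finitely many frequencies (Lemma \ref{le:strip}). Compactness then reduces the inverse inequality to uniqueness for finite sums. The price is that the constant is not explicit.

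\item \emph{Different modes may share an exponent.} The argument of \cite{LS} needs distinct exponents. This is not verified there, and it can fail (Remark \ref{re:example}). Lemma \ref{le:finite} proves uniqueness for finite sums without it. For distinct exponents that lemma is just the linear independence of exponentials.
\end{enumerate}

Several of the ideas are known. Treating high frequencies by perturbation and low ones by uniqueness is the strategy of \cite{KL2}. Compactness arguments were applied to equations with memory in \cite{Kim,LPS,P1}, and abstract forms of the compactness--uniqueness method are given in \cite{DO,Ol}. The power series in Lemma \ref{le:riesz} is the device of Duffin and Eachus \cite{DE}. Testing translates against a biorthogonal function, as in Lemma \ref{le:strip}, is classical for mean periodic functions \cite{Ka}. For mixed sums with separated real exponents, see \cite{KT}. The proof of Theorem \ref{th:reach} uses no result of these papers, nor Ingham's theorem.

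Section 2 contains two lemmas on exponential sums. Section 3 reduces reachability to an estimate for the adjoint modes, which are studied in Section 4. The Ingham type inequalities are proved in Section 5 and the reachability theorem in Section 6.

\section{Preliminaries}

We write $F\lesssim G$ if $F\le MG$ with $M$ independent of the coefficients and indices involved, and $F\asymp G$ if $F\lesssim G\lesssim F$. The norm of $L^2(0,T;\C^2)$ is $\|\cdot\|_T$, and that of $\ell^2$ is $\|\cdot\|$. A family $(f_k)$ in a Hilbert space is a \emph{Riesz sequence} if the norm of $\sum c_kf_k$ is $\asymp\|c\|$. Each $c_k$ is then a continuous functional of the sum, so $(f_k)$ has a biorthogonal family.

Let $T_0>0$. We call a sequence $(\omega_k)_{|k|\ge N}$ \emph{$T_0$-regular} if
\[
\omega_k=\sigma_k+i\alpha+o(1)\qquad\text{as }|k|\to\infty,
\]
where $\alpha,\sigma_k\in\R$, $|\sigma_k|\to\infty$, and the $e^{i\sigma_kt}$ with $|k|$ large form a Riesz sequence in $L^2(0,T_0)$. By Parseval's identity, distinct integers $\sigma_k$ qualify for $T_0=2\pi$.

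\begin{lemma}\label{le:riesz}
Let $(\omega_k)$ and $(p_k)$ be $T_0$-regular, and let $U_k\to(1,0)$, $V_k\to(0,1)$ in $\C^2$. If $L$ is large, the functions $e^{i\omega_kt}U_k$, $e^{ip_kt}V_k$, $|k|\ge L$, form a Riesz sequence in $L^2(0,T_0;\C^2)$.
\end{lemma}

\begin{proof}
Put $U=(1,0)$, $i\omega_k=i\sigma_k-\alpha+\delta_k$ and $\varepsilon=\sup_{|k|\ge L}(|\delta_k|+|U_k-U|)$. For finite sums over $|k|\ge L$,
\[
\sum_k c_k\big(e^{i\omega_kt}U_k-e^{(i\sigma_k-\alpha)t}U\big)
=e^{-\alpha t}\Big(\sum_k c_ke^{i\sigma_kt}(U_k-U)+\sum_{j\ge1}\frac{t^j}{j!}\sum_k c_k\delta_k^je^{i\sigma_kt}U_k\Big).
\]
By the upper Riesz bound for $(e^{i\sigma_kt})$, applied to each component, the norm of this is $\lesssim(\varepsilon+e^{\varepsilon T_0}-1)\|c\|$, and $\varepsilon\to0$ as $L\to\infty$. The same holds for $p_k$, $V_k$ and $(0,1)$. The two unperturbed families lie in different components of $\C^2$, so together they form a Riesz sequence, with bounds independent of large $L$. The triangle inequality concludes the proof.
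\end{proof}

\begin{lemma}\label{le:strip}
Let $(e^{i\zeta_kt}Z_k)$ be a Riesz sequence in $L^2(0,T_0;\C^2)$, where $Z_k\in\C^2$ and $\Im\zeta_k$ is bounded. Let $v(t)=\sum c_ke^{i\zeta_kt}Z_k$ with $c\in\ell^2$.
\begin{itemize}
\item[(i)] On each bounded interval the series converges in $L^2$, and its norm is $\lesssim\|c\|$.
\item[(ii)] Let $T>T_0$. Suppose that $v$ agrees on $(0,T)$ with a function $h$ which is holomorphic and $O(e^{\rho|\Im z|})$ in the strip $0<\Re z<T$. Then $c_k=0$ whenever $|\Re\zeta_k|>\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
For real $s$, the translate $v(\cdot+s)$ has coefficients $c_ke^{i\zeta_ks}$. Covering the interval by translates of $(0,T_0)$ gives (i). For (ii), let $(\chi_k)$ be a biorthogonal family. Then
\[
c_ke^{i\zeta_ks}=\int_0^{T_0}h(t+s)\cdot\overline{\chi_k(t)}\,dt
\]
for $0<s<T-T_0$, and hence, both sides being holomorphic, for $0<\Re s<T-T_0$. On a vertical line the right side is $O(e^{\rho|\Im s|})$, while the modulus of the left side is a positive constant times $|c_k|e^{-\Re\zeta_k\,\Im s}$. Let $\Im s\to\pm\infty$.
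\end{proof}

\section{The Hilbert Uniqueness Method}

We carry out the duality argument of Lions \cite{Li} one mode at a time. Set $\kappa(t)=\beta e^{-\eta t}$ and
\[
G=(G_1,G_2)=(\kappa*g_1-g_1,\ g_2),
\]
where $*$ is convolution on $(0,t)$. The map $(g_1,g_2)\mapsto G$ is a bijection of $L^2(0,T;\R^2)$, since $g_1=-G_1-\beta e^{(\beta-\eta)t}*G_1$. The weak solution of \eqref{eq:system}--\eqref{eq:data} is defined by testing against $\sin nx$ and integrating by parts. That is, $a_n=\int_0^\pi u_1\sin nx\,dx$ and $b_n=\int_0^\pi u_2\sin nx\,dx$ are the solutions, with zero initial data, of
\begin{equation}\label{eq:ab}
\begin{aligned}
a_n''+n^2(a_n-\kappa*a_n)+Ab_n&=(-1)^nnG_1,\\
b_n''+n^4b_n+Ba_n&=(-1)^nnG_2.
\end{aligned}
\end{equation}
For $\xi_n\in\C^4$, the \emph{adjoint mode} $z_n=(\varphi_n,\psi_n)$ is the solution of
\begin{equation}\label{eq:adjoint}
\begin{gathered}
\varphi_n''+n^2(\varphi_n-\kappa*\varphi_n)+B\psi_n=0,\qquad
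\psi_n''+n^4\psi_n+A\varphi_n=0,\\
\big(\varphi_n(0),\ \varphi_n'(0)/n,\ \psi_n(0),\ \psi_n'(0)/n^2\big)=\xi_n.
\end{gathered}
\end{equation}

\begin{proposition}\label{pr:hum}
Suppose that
\begin{equation}\label{eq:obs}
\Big\|\sum_{n\ge1}z_n\Big\|_T\asymp\|\xi\|
\end{equation}
for finitely supported $\xi=(\xi_n)$. Then $(u_1,u_{1t},u_2,u_{2t})\in C([0,T];H)$ for all $g_1,g_2\in L^2(0,T)$, and every element of $H$ is reached at time $T$.
\end{proposition}

\begin{proof}
Put $\theta_n=(-1)^n(a_n'/n,\ a_n,\ b_n'/n,\ nb_n)$. The map $(u_1,u_{1t},u_2,u_{2t})\mapsto\theta=(\theta_n)$ is an isomorphism of $H$ onto $\ell^2(\R^4)$. Convolve the equations \eqref{eq:ab} with $\varphi_n$ and $\psi_n$ respectively, add them, and integrate by parts twice. By \eqref{eq:adjoint} only the boundary terms remain on the left, and division by $(-1)^nn$ gives the transposition identity
\[
\theta_n(\tau)\cdot\xi_n=\int_0^\tau G(\tau-t)\cdot z_n(t)\,dt,\qquad 0\le\tau\le T.
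\]
By \eqref{eq:obs}, $\Ob\xi=\sum z_n$ extends to a bounded operator $\ell^2(\R^4)\to L^2(0,T;\R^2)$, and $\Ob^*\Ob$ is invertible. With $G$ extended by zero, the identity reads $\theta(\tau)=\Ob^*[G(\tau-\cdot)]$, so $\theta$ is continuous with values in $\ell^2$. A target $\theta^T$ is reached by choosing $G(T-\cdot)=\Ob(\Ob^*\Ob)^{-1}\theta^T$.
\end{proof}

\section{Spectral analysis}

With the extra unknown $w=e^{-\eta t}*\varphi$, and with the subscript $n$ omitted, the equations in \eqref{eq:adjoint} become
\begin{equation}\label{eq:ode}
\varphi''+n^2(\varphi-\beta w)+B\psi=0,\qquad
\psi''+n^4\psi+A\varphi=0,\qquad
w'+\eta w=\varphi,\qquad w(0)=0.
\end{equation}

\begin{lemma}\label{le:high}
There is $N$ such that, for $n\ge N$,
\[
z_n(t)=\sum_{k=\pm n}\big(C_ke^{i\omega_kt}U_k+D_ke^{ip_kt}V_k\big)+R_ne^{r_nt}W_n .
\]
The exponents and the vectors are independent of $\xi_n$ and satisfy
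\begin{gather*}
\omega_k=k+i\beta/2+o(1),\qquad p_k=k|k|+o(1),\qquad r_n\to\beta-\eta,\\
U_k\to(1,0),\qquad V_k\to(0,1),\qquad W_n\to(\beta,0).
\end{gather*}
The coefficients are linear in $\xi_n$, with $|(C_n,C_{-n},D_n,D_{-n})|\asymp|\xi_n|$ and $|R_n|\lesssim|\xi_n|/n$.
\end{lemma}

\begin{proof}
Define $X=(X_1,\dots,X_5)$ by
\[
X_{1,2}=\frac12\Big(\varphi-\beta w\pm\frac{\varphi'}{in}\Big),\qquad
X_{3,4}=\frac12\Big(\psi\pm\frac{\psi'}{in^2}\Big),\qquad X_5=w,
\]
so that $(\varphi,\psi)=\Pi X:=(X_1+X_2+\beta X_5,\ X_3+X_4)$. Then \eqref{eq:ode} reads
\[
X_{1,2}'=\pm inX_{1,2}-\frac\beta2(\varphi-\eta w)\pm\frac{iB}{2n}\psi,\qquad
X_{3,4}'=\pm in^2X_{3,4}\pm\frac{iA}{2n^2}\varphi,\qquad
X_5'=\varphi-\eta w.
\]
Thus $X'=(\Delta+E)X$, where $E=O(1)$ has zero diagonal and
\[
\Delta=\operatorname{diag}(\Delta_1,\dots,\Delta_5)=\operatorname{diag}\big(in-\beta/2,\ -in-\beta/2,\ in^2,\ -in^2,\ \beta-\eta\big).
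\]
For $n\ge2$ the $\Delta_j$ are at distance at least $n$ from each other. So for large $n$ the Gershgorin discs are disjoint, and each contains one eigenvalue $\Lambda_j=\Delta_j+O(1)$. Let $Y$ be a corresponding eigenvector, scaled so that an entry of largest modulus equals $1$. The equations $(\Lambda_j-\Delta_l)Y_l=(EY)_l$ with $l\ne j$ give $Y_l=O(1/n)$. Hence $Y_j=1$, and the equation with $l=j$ gives $\Lambda_j=\Delta_j+O(1/n)$.

The matrix of eigenvectors is therefore $S=I+O(1/n)$. Let $i\omega_n,i\omega_{-n},ip_n,ip_{-n},r_n$ be the eigenvalues, let $U_n,U_{-n},V_n,V_{-n},W_n$ be the columns of $\Pi S$, and put
\[
(C_n,C_{-n},D_n,D_{-n},R_n)=S^{-1}X(0)=X(0)+O(|X(0)|/n).
\]
Since $X_5(0)=0$ and $|X(0)|=|\xi_n|/\sqrt2$, all the assertions follow.
\end{proof}

\begin{lemma}\label{le:finite}
If $\xi$ is finitely supported and $\sum z_n=0$ on an interval, then $\xi=0$.
\end{lemma}

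\begin{proof}
Write $\lambda=n^2$. With $d/dt$ replaced by $-r$, the determinant of the three equations in \eqref{eq:ode} is the polynomial $(\eta-r)Q(r,\lambda)$, where
\[
Q(r,\lambda)=(r^2+m\lambda)(r^2+\lambda^2)-AB,\qquad m=m(r)=1-\frac{\beta}{\eta-r}.
\]
At $r=\eta$ this polynomial equals $-\beta\lambda(\eta^2+\lambda^2)\ne0$. So $\varphi_n,\psi_n,w_n$ are combinations of functions $t^je^{-rt}$, where $r\ne\eta$ is a zero of $Q(\cdot,\lambda)$ of multiplicity greater than $j$. Suppose that $\xi\ne0$. Call $\lambda=n^2$ \emph{active} if $\xi_n\neq0$, and call $r\in\C$ a \emph{rate} if some $t^je^{-rt}$ actually occurs in some $(\varphi_n,\psi_n,w_n)$.

\medskip\noindent
\emph{Step 1: each rate is shared by three modes.} Fix a rate $r$, and take the largest $j$ for which $t^je^{-rt}$ occurs in any mode. Let $(\hat\varphi_\lambda,\hat\psi_\lambda,\hat w_\lambda)$ be its coefficient in $(\varphi_n,\psi_n,w_n)$. Then $\hat w_\lambda=\hat\varphi_\lambda/(\eta-r)$ and
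\begin{equation}\label{eq:top}
(r^2+m\lambda)\hat\varphi_\lambda+B\hat\psi_\lambda=0,\qquad
A\hat\varphi_\lambda+(r^2+\lambda^2)\hat\psi_\lambda=0 .
\end{equation}
The pairs $(\hat\varphi_\lambda,\hat\psi_\lambda)$ add up to zero, so at least two are nonzero. If exactly two were, one nonzero pair would solve \eqref{eq:top} for two values of $\lambda$. Subtraction would give $\hat\psi_\lambda=0$ and $m=0$, and then \eqref{eq:top} would give $r=0$. This is impossible, as $m(0)\ne0$. So
\[
Q(r,\lambda)=m\lambda^3+r^2\lambda^2+mr^2\lambda+r^4-AB
\]
vanishes at three distinct active values $\lambda_1,\lambda_2,\lambda_3\ge1$. Since $m$ and $r$ are not both zero, it follows that $m\neq0$ and
\begin{equation}\label{eq:cubic}
Q(r,\lambda)=m(\lambda-\lambda_1)(\lambda-\lambda_2)(\lambda-\lambda_3).
\end{equation}
In terms of the elementary symmetric functions $e_1,e_2,e_3$ of these roots,
\[
r^2=e_2,\qquad m=-e_2/e_1\le-1,\qquad AB=e_2(e_2-e_3/e_1)>0 .
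\]
The inequality $m\le-1$ means $0<\eta-r\le\beta/2$. So all rates lie in $J=(\eta/2,\eta)$.

\medskip\noindent
\emph{Step 2: for active $\lambda$, at least two zeros of $Q(\cdot,\lambda)$, counted with multiplicity, are rates.} Otherwise $(\varphi_n,\psi_n,w_n)$ is a constant vector times $e^{-rt}$ with $r\in J$. Then $w_n(0)=0$ gives $w_n=0$. By \eqref{eq:ode}, $\varphi_n=0$ and $(r^2+\lambda^2)\psi_n=0$, so $\xi_n=0$.

\medskip\noindent
\emph{Step 3: a contradiction.} For $r\in J$ and $\lambda>0$ put $q_\lambda(r)=Q(r,\lambda)/(\lambda(r^2+\lambda^2))$. Since $AB>0$ and $r(\eta-r)^2$ decreases on $J$, the function
\[
\frac{q_\lambda'(r)}{r}=\frac2\lambda+\frac{2AB}{\lambda(r^2+\lambda^2)^2}-\frac{\beta}{r(\eta-r)^2}
\]
is strictly decreasing both in $r$ and in $\lambda$.

Let $\lambda_0$ be the smallest active value. By \eqref{eq:cubic} and $m<0$, we have $q_{\lambda_0}\ge0$ at every rate. Let $r^*$ be the largest rate at which $q_{\lambda_0}$ vanishes. By Step 2 and Rolle's theorem, $q_{\lambda_0}'$ has a zero in $(\eta/2,r^*]$. Hence $q_{\lambda_0}'(r^*)\le0$, and $q_{\lambda_0}<0$ on $(r^*,\eta)$. So no rate exceeds $r^*$.

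By Step 1 there is an active $\lambda>\lambda_0$ with $q_\lambda(r^*)=0$. As $q_\lambda'<q_{\lambda_0}'$ on $J$, this zero is simple, and $q_\lambda>q_{\lambda_0}\ge0$ at all smaller rates. This contradicts Step 2 for $\lambda$.
\end{proof}

\begin{remark}\label{re:example}
Shared exponents do occur, even when $\eta>3\beta/2$. For $\beta=9/2$, $\eta=8$ and $AB=2275$ we have $Q(7,\lambda)=-\frac72(\lambda-1)(\lambda-4)(\lambda-9)$, so $-7$ is an exponent of the modes $n=1,2,3$. Three vectors of $\C^2$ are linearly dependent, so Lemma \ref{le:finite} would be false without the condition $w(0)=0$.
\end{remark}

\section{Ingham type inequalities}

We consider $\C^2$-valued sums
\begin{equation}\label{eq:sum}
u(t)=\sum_{l=1}^d y_lh_l(t)+\sum_{|k|\ge N}\big(C_ke^{i\omega_kt}U_k+D_ke^{ip_kt}V_k\big)+\sum_{n\ge N}R_ne^{r_nt}W_n .
\end{equation}
Here $N\ge1$, the $h_l$ are fixed exponential polynomials, and $\omega_k,p_k,U_k,V_k$ are as in Lemma \ref{le:riesz}. The sequences $\Re r_n$, $|\Im r_n|$ and $|W_n|$ are bounded above. Fix $\mu>0$ and $\nu>1/2$. For each $n\ge N$, let $\Gamma_n\subset\C^5$ be a closed cone, not necessarily convex, of vectors $(C_n,C_{-n},D_n,D_{-n},R_n)$ satisfying
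\begin{equation}\label{eq:cone}
|R_n|\le\mu n^{-\nu}\,|(C_n,C_{-n},D_n,D_{-n})|.
\end{equation}
A family of coefficients $c=(y,C,D,R)$ is \emph{admissible} if its $n$-th vector lies in $\Gamma_n$ for every $n\ge N$ and
\[
[c]^2:=|y|^2+\|C\|^2+\|D\|^2<\infty .
\]

\begin{theorem}\label{th:ingham}
Let $c$ range over the admissible families.
\begin{itemize}
\item[(i)] For every $T>0$ we have $\|u\|_T\lesssim[c]$. If $(r_n)$ is bounded, the same holds on $(-T,T)$.
\item[(ii)] Let $T>T_0$, and suppose that no finitely supported admissible $c\ne0$ gives $u=0$ on $(0,T)$. Then $[c]\lesssim\|u\|_T$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $L\ge N$ as in Lemma \ref{le:riesz}. Write $u=v+h$, where $v$ is the part of the middle sum in \eqref{eq:sum} with $|k|\ge L$. Thus $h$ consists of the last series and finitely many exponential polynomials. By \eqref{eq:cone} and the Cauchy--Schwarz inequality,
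\begin{equation}\label{eq:tail}
\sum_{n\ge K}|R_n|\lesssim K^{1/2-\nu}[c]\qquad(K\ge N).
\end{equation}
Together with Lemma \ref{le:strip}(i), this proves (i). It also shows that, for some $\rho$, the function $h$ is holomorphic and $O(e^{\rho|\Im z|})$ in the strip $0<\Re z<T$.

If (ii) fails, there are admissible $c^j$ with $[c^j]=1$ whose sums $u^j=v^j+h^j$ satisfy $\|u^j\|_T\to0$. Along a subsequence every coefficient converges. The limit family $c$ is admissible; let $u=v+h$ be its sum. By \eqref{eq:tail}, $h^j\to h$ uniformly on $[0,T]$, so $v^j=u^j-h^j$ converges in $L^2(0,T)$. By the lower Riesz bound, the coefficients of $v^j$ converge in $\ell^2$. Hence $[c]=1$, $v^j\to v$, and $v=-h$ on $(0,T)$.

By Lemma \ref{le:strip}(ii), only finitely many $C_k$ and $D_k$ are nonzero. By \eqref{eq:cone}, the same is true of the $R_n$. So $c\ne0$ is finitely supported and $u=0$ on $(0,T)$, a contradiction.
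\end{proof}

We now deduce the inequalities of \cite[Theorems 5.19 and 5.21]{LS}; they are not needed in Section 6. Only here do we use Ingham's theorem \cite{Ing}: if real numbers $\sigma_k$ satisfy $\inf_{k\ne l}|\sigma_k-\sigma_l|>2\pi/T_0$, then $(e^{i\sigma_kt})$ is a Riesz sequence in $L^2(0,T_0)$.

\begin{corollary}\label{co:LS}
Let $\omega_n,p_n,d_n\in\C$ and $r_n\in\R$, $n\ge1$, satisfy
\begin{gather*}
\liminf_{n\to\infty}\Re(\omega_{n+1}-\omega_n)=\gamma>0,\qquad \Im\omega_n\to\alpha\in\R,\qquad \sup r_n<\infty,\\
\Re(p_{n+1}-p_n)\to+\infty,\qquad \Im p_n\to0,\qquad |d_n|\asymp|p_n|^2 .
\end{gather*}
Put $\omega_{-n}=-\overline{\omega_n}$ and $p_{-n}=-\overline{p_n}$, and assume that each of the sequences $(\omega_k)_{k\ne0}$, $(p_k)_{k\ne0}$ has distinct terms. Let $\mu>0$, $\nu>1/2$ and
\begin{align*}
u_1(t)&=\sum_{n\ge1}\big(R_ne^{r_nt}+2\Re(C_ne^{i\omega_nt}+D_ne^{ip_nt})\big),\qquad |R_n|\le\mu n^{-\nu}|C_n|,\\
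u_2(t)&=\sum_{n\ge1}2\Re(d_nD_ne^{ip_nt})+\D e^{-\eta t}.
\end{align*}
Then for every $T>2\pi/\gamma$, whenever the right side is finite,
\[
\int_0^T\big(|u_1|^2+|u_2|^2\big)\,dt\asymp\sum_{n\ge1}\big(|C_n|^2+|D_n|^2|p_n|^4\big)+|\D|^2 .
\]
The upper bound holds for all $T>0$ without the distinctness assumption, and also on $(-T,T)$ if $(r_n)$ is bounded.
\end{corollary}

\begin{proof}
By Ingham's theorem, $(\omega_k)$ and $(p_k)$ are $T_0$-regular for any $T_0>2\pi/\gamma$. Define $C_{-n},D_{-n},d_{-n}$ by conjugation. Then $(u_1,u_2)$ has the form \eqref{eq:sum} with $d_kD_k$ in place of $D_k$ and
\[
N=d=1,\quad y_1=\D,\quad h_1=(0,e^{-\eta t}),\quad U_k=W_n=(1,0),\quad V_k=(1/d_k,1).
\]
Let $\Gamma_n$ be the whole cone \eqref{eq:cone}. Distinctness implies that no $i\omega_k$ or $ip_k$ is real. So if a finite sum vanishes, its second component gives $D_k=\D=0$, its first then gives $C_k=0$, and \eqref{eq:cone} gives $R_n=0$. Theorem \ref{th:ingham} applies. Its part (i) does not use distinctness; if some $p_n$ were zero, the upper bound is understood with $D_n=0$ for those $n$, a case excluded in \cite{LS}.
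\end{proof}

\begin{remark}
The corollary spells out two conditions that are tacit in \cite{LS}. Distinctness has to include the conjugate exponents: if $\Re\omega_1=0$, the single coefficient $C_1=i$ gives $u_1=u_2=0$. For negative times some lower bound on $r_n$ is needed, as single modes show when $r_n=-n^2$. Also, the direct inequality of \cite{LS} omits $|\D|^2$. It concerns a particular $\D$ with $|\D|\lesssim\sum|D_n|$, and then $|\D|^2\lesssim\sum|D_n|^2|p_n|^4$ by the Cauchy--Schwarz inequality.
\end{remark}

\section{The reachability theorem}

\begin{theorem}\label{th:reach}
Let $0<\beta<\eta$, $A,B\in\R$ and $T>2\pi$. For every
\[
(u_{10},u_{11},u_{20},u_{21})\in L^2(0,\pi)\times H^{-1}(0,\pi)\times H^1_0(0,\pi)\times H^{-1}(0,\pi)
\]
one can choose $g_1,g_2\in L^2(0,T)$ so that the weak solution of \eqref{eq:system}--\eqref{eq:data} satisfies
\[
(u_1,u_{1t},u_2,u_{2t})(T)=(u_{10},u_{11},u_{20},u_{21}).
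\]
\end{theorem}

\begin{proof}
By Lemma \ref{le:high}, $\sum z_n$ has the form \eqref{eq:sum}, with $y=(\xi_1,\dots,\xi_{N-1})$. The $h_l$ are the modes $z_n$, $n<N$, whose data are the coordinate vectors of $\C^4$; they are exponential polynomials by \eqref{eq:ode}. Both $(k)$ and $(k|k|)$ are sequences of distinct integers, so $(\omega_k)$ and $(p_k)$ are $2\pi$-regular.

Let $\Gamma_n$ be the image of the linear map $\xi_n\mapsto(C_n,C_{-n},D_n,D_{-n},R_n)$. By Lemma \ref{le:high}, \eqref{eq:cone} holds with $\nu=1$, and the admissible families $c$ correspond bijectively to the $\xi\in\ell^2$, with $[c]\asymp\|\xi\|$. The hypothesis on finite sums in Theorem \ref{th:ingham} is Lemma \ref{le:finite}. That theorem gives \eqref{eq:obs}, and Proposition \ref{pr:hum} provides the controls.
\end{proof}

\end{document}
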